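\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\diam}{diam}
\newcommand{\G}{\mathbb{G}}
\newcommand{\He}{\mathbb{H}^1}
\newcommand{\Ha}{\mathcal{H}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Sharp horizontality of sets with comparable Euclidean and homogeneous Hausdorff measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how close to the horizontal planes a subset of the first Heisenberg group must lie if its Euclidean and Heisenberg Hausdorff measures of the same dimension are positive and finite. We prove an optimal lower bound for the proportion of the set in a ball of radius $r$ which lies within $r^{1+\epsilon}$ of the plane, and we characterize the widths for which this proportion must come arbitrarily close to one. No fixed power $r^{1+\epsilon}$ is such a width, even if $\epsilon$ depends on the point. This corrects and sharpens a theorem of Mattila and Venieri. The theorems hold in Carnot groups of any step.
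\end{abstract}

\section{Introduction}

The first Heisenberg group $\He$ carries the Euclidean Hausdorff measures $\Ha^s_E$ and the Hausdorff measures $\Ha^s_H$ of a homogeneous metric. By the work of Balogh, Rickly and Serra Cassano \cite{BRSC} and of Balogh and Tyson \cite{BT}, the least possible Heisenberg dimension of a set of Euclidean dimension $s$ is $\beta_-(s)=\max\{s,2s-2\}$. Balogh, Tyson and Warhurst \cite{BTW} found the function $\beta_-$ for every Carnot group, and Rajala and Vilppolainen \cite{RV} constructed extremal sets of positive and finite measure in all dimensions.

Mattila and Venieri studied the shape of the extremal sets. Let $V(p)(w)$ be the Euclidean $w$-neighbourhood of the horizontal plane through $p$. Their main theorem, \cite[Theorem 2]{MV}, asserts that if $0<s\le2$ and $\Ha^s_H(A)<\infty$, then at $\Ha^s_E$ almost every $p\in A$ some $\epsilon>0$ satisfies
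\begin{equation}\label{MV}
\liminf_{r\to0}\frac{\Ha^s_E(A\cap B_E(p,r)\setminus V(p)(r^{1+\epsilon}))}{r^s}=0.
\end{equation}
Venieri \cite[Theorem 1]{V} stated the same in groups of step two. (We refer to the arXiv versions of both papers.) Their examples rule out the width $Mr^2$ for special values of $s$ and leave the best width undetermined.

It turns out that \eqref{MV} is not correct as stated. In Example \ref{exA} we construct, for every $0<s\le 2$, a compact set with both measures positive and finite for which the lower limit is at least $c\epsilon$, almost everywhere and for all $0<\epsilon\le1$. In the proof in \cite{MV}, the negation of \eqref{MV} provides a constant $c>0$, and a contradiction is sought by making $c/\log(1+\epsilon)$ large. But $c$ depends on $\epsilon$. What that argument does give is that the lower limit is $O(\epsilon)$.

In this paper we prove the sharp replacement for \eqref{MV}. For the Kor\'anyi metric and $p=(x,y,t)$ put
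$$\Theta(p)=\big(1+4(x^2+y^2)\big)^{-s/2}\,\frac{d(\Ha^s_E|_A)}{d(\Ha^s_H|_A)}(p),$$
which lies in $(0,1]$ at $\Ha^s_E$ almost every $p\in A$. Theorem \ref{main} says that almost everywhere
\begin{equation}\label{intro}
\limsup_{r\to0}\frac{\Ha^s_E(A\cap B_E(p,r)\cap V(p)(r^{1+\epsilon}))}{\Ha^s_E(A\cap B_E(p,r))}\ge\Theta(p)^{1/N}
\end{equation}
for every integer $N\ge1$ with $(1+\epsilon)^N<2$. Since we divide by the measure of the ball, this has content also at points of zero lower density, where \eqref{MV} is trivial. By Example \ref{exC} the bound is optimal, constant included, for all $0<s\le2$, whenever $(1+\epsilon)^N<2<(1+\epsilon)^{N+1}$. In Theorem \ref{width} we find all the admissible widths: \eqref{MV} holds for every $A$, with a non-decreasing function $\phi(r)=o(r)$ in place of $r^{1+\epsilon}$, if and only if each iterate of $\phi$ is at least $r^2$ for small $r$. Theorem \ref{lower} shows that the original assertion is true at almost all points of positive lower Heisenberg density.

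We prove the three theorems in an arbitrary Carnot group. There $s$ may also exceed the dimension of the first layer, in which case $V(p)$ is the plane corresponding to the least number of initial layers whose total dimension is at least $s$. The characterization of the widths and the sharpness of the exponent $1/N$ hold in this generality. We prove sharpness of the constant only in $\He$, and we do not claim that \eqref{intro} is optimal for the countably many $\epsilon$ with $(1+\epsilon)^{N+1}=2$.

The idea of counting mass in successive layers around a heavy Heisenberg ball comes from \cite{MV}. Our main new point is that the mass grows by a factor from each layer to the next, and that this can be proved without losing constants.

\section{Preliminaries}

Hausdorff measures are defined by the sums $\sum_i\diam(E_i)^t$, with no normalizing factor. Balls are closed, and $E(w)$ is the closed Euclidean $w$-neighbourhood of a set $E$. We shall use the differentiation theorem for Radon measures in Euclidean spaces, \cite[Corollary 2.14]{M}, and the following density theorem, see \cite[2.10.18 and 2.10.19]{F}.

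\begin{theorem}\label{dens}
Let $A$ be a Borel subset of a separable metric space with $\Ha^t(A)<\infty$.
\begin{itemize}
\item[(i)] For $\Ha^t$ almost all $p\in A$ and all $\eta>0$, we have $\Ha^t(A\cap E)\le(1+\eta)\diam(E)^t$ whenever $p\in E$ and $\diam(E)$ is small enough.
\item[(ii)] For $\Ha^t$ almost all $p\notin A$, we have $\Ha^t(A\cap B(p,r))=o(r^t)$ as $r\to0$.
\end{itemize}
\end{theorem}

Let $\G=V_1\oplus\dots\oplus V_\kappa$ be a Carnot group of step $\kappa\ge2$ in exponential coordinates, see \cite{BLU}, and let $m_j=\dim V_j$. We fix a Euclidean norm for which the layers are orthogonal, and write $p_j$ for the component of $p$ in $V_j$. Then $p^{-1}=-p$, and
\begin{equation}\label{law}
(p\cdot q)_j-p_j-q_j\ \text{ is a polynomial in }p_1,\dots,p_{j-1},q_1,\dots,q_{j-1}.
\end{equation}
Let $d_H$ be a left invariant homogeneous metric, so that
\begin{equation}\label{box}
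d_H(0,u)\approx\max_j|u_j|^{1/j}.
\end{equation}
The subscripts $E$ and $H$ indicate the metric in use. In $\He$ we write points as $(z,t)$ with $z=(x,y)$, and we always take
$$(z,t)\cdot(z',t')=(z+z',t+t'+2(xy'-x'y)),\qquad d_H(0,(z,t))=(|z|^4+t^2)^{1/4}.$$
This gives the metric used in \cite{MV}.

Throughout, we fix $1\le\ell<\kappa$ and $0<\sigma\le m_\ell$, and set
$$s=\sum_{j<\ell}m_j+\sigma,\qquad\beta=\beta_-(s)=\sum_{j<\ell}jm_j+\ell\sigma,\qquad\gamma=1+\frac1\ell.$$
Let $T_p$ be the derivative at $0$ of $u\mapsto p\cdot u$, and define
$$V(p)=p+T_p(V_1\oplus\dots\oplus V_\ell),\qquad S(p,r,w)=B_E(p,r)\cap V(p)(w).$$
If $s\le m_1$, then $\ell=1$, $\beta=s$, $\gamma=2$, and $V(p)$ is the horizontal plane. We omit only the case $\ell=\kappa$, in which $V(p)$ would be the whole space; compare \cite[Example 7]{MV}.

Let $\Pi_p$ be the orthogonal projection onto the orthogonal complement of $V(p)-p$. It depends smoothly on $p$, and $d_E(q,V(p))=|\Pi_p(q-p)|$. For $p,q,q'$ in a bounded set, put $u=q^{-1}\cdot q'$, $u^\perp=u_{\ell+1}+\dots+u_\kappa$ and $e=|q'-q|(|q'-q|+|q-p|)$. Then
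\begin{equation}\label{geo}
|\Pi_p(q'-q)|\le C(|u^\perp|+e)\quad\text{and}\quad|u^\perp|\le C(|\Pi_p(q'-q)|+e).
\end{equation}
Indeed, $|u|\approx|q'-q|$, so Taylor's formula gives $q'-q=T_qu+O(|u|^2)=T_pu+O(e)$. Moreover $|\Pi_pT_pu|\approx|u^\perp|$, since $\Pi_pT_p$ has kernel $V_1\oplus\dots\oplus V_\ell$. From \eqref{box}, \eqref{geo} and $\gamma\le2$ we get, for $0<r\le1$,
\begin{equation}\label{flat}
|q-p|+|q'-p|\le Cr,\quad d_H(q,q')\le Cr^{1/\ell}\quad\Longrightarrow\quad|\Pi_p(q'-q)|\le C'r^\gamma.
\end{equation}

Next we recall the covering behind the comparison theorem of \cite{BTW}, keeping track of the constants. By \eqref{box}, for $\tau\le1$ the ball $B_H(0,\tau)$ is a union of at most $\Lambda\prod_{j<\ell}\tau^{(j-\ell)m_j}=\Lambda\tau^{\beta-\ell s}$ compact sets of Euclidean diameter at most $\tau^\ell$, where $\Lambda$ is a constant. Left translation yields the following property, with $b(p)=\|T_p\|$.
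\begin{itemize}
\item[(C)] If $G$ is compact and $b<b'$ on $G$, then every $W\subset G$ with $\tau=\diam_HW>0$ small enough can be covered by at most $\Lambda\tau^{\beta-\ell s}$ compact sets of Euclidean diameter at most $b'\tau^\ell$.
\end{itemize}
In $\He$ we use instead $\Lambda=1$ and $b(z,t)=(1+4|z|^2)^{1/2}$. Property (C) holds for this choice because $d_H((z,t),(z',t'))\le\tau$ implies $|z-z'|\le\tau$ and $|t-t'|\le2|z|\tau+\tau^2$.

Let $A\subset\G$ be a Borel set with $\Ha^\beta_H(A)<\infty$, and write $\mu=\Ha^s_E|_A$. By (C), $\mu$ is a Radon measure which has a density $D\le\Lambda b^s$ with respect to $\Ha^\beta_H|_A$. Hence
$$\Theta(p)=\frac{D(p)}{\Lambda b(p)^s}\in(0,1]\quad\text{for $\mu$ almost all }p.$$
By a \emph{width} we mean a non-decreasing function $\phi:(0,1)\to(0,1)$ with $\phi(r)/r\to0$ as $r\to0$. We set
$$h(p,\phi)=\limsup_{r\to0}\frac{\mu(S(p,r,\phi(r)))}{\mu(B_E(p,r))},$$
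and we write $h_\epsilon(p)$ for this when $\phi(r)=r^{1+\epsilon}$.

Finally we need a version of Vitali's theorem with radii in a bounded range. Lemmas of this kind, proved by choosing spheres that carry little mass, are familiar in ergodic theory; compare \cite{H}.

\begin{lemma}\label{vitali}
For every $\eta>0$ there is $K=K(\eta,\dim\G)\ge1$ with the following property. Given a Radon measure $\mu$, a bounded Borel set $E$ and $\rho>0$, there are finitely many disjoint Euclidean balls $B_i$, with centres in $E$ and radii in $[\rho,K\rho]$, such that $\mu(E)\le(1+\eta)\sum_i\mu(E\cap B_i)$.
\end{lemma}

\begin{proof}
We may suppose that $\mu$ is a probability measure carried by $E$. Let $J$ and $M$ be positive integers, $R_j=(2M)^{J-j}\rho$ and $E_1=E$. Suppose that $E_j$ is defined for some $j\le J$. A maximal $R_j$-separated subset of $E_j$ splits into $C_0=C_0(\dim\G)$ sets which are $5R_j$-separated. One of them, $X_j$, satisfies $\mu(E_j\cap X_j(R_j))\ge\mu(E_j)/C_0$. Divide $[R_j,2R_j]$ into $M$ intervals of length $2R_{j+1}$. For one of them, $[t_j,t_j+2R_{j+1}]$, we have
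$$\mu\big(X_j(t_j+2R_{j+1})\setminus X_j(t_j)\big)\le1/M.$$
Select the balls $B_E(x,t_j)$, $x\in X_j$, and put $E_{j+1}=E_j\setminus X_j(t_j+2R_{j+1})$.

The balls selected later have centres in $E_{j+1}$ and radii at most $2R_{j+1}$, so all the selected balls are disjoint. Their radii lie in $[\rho,(2M)^J\rho]$, and the mass they leave uncovered is at most $(1-1/C_0)^J+J/M$. It remains to choose first $J$ and then $M$ large.
\end{proof}

\section{The theorems}

\begin{theorem}\label{main}
Let $A\subset\G$ be a Borel set with $\Ha^\beta_H(A)<\infty$. Then for $\Ha^s_E$ almost every $p\in A$,
\begin{equation}\label{main1}
h_\epsilon(p)\ge\Theta(p)^{1/N}
\end{equation}
for all $\epsilon>0$ and all integers $N\ge1$ with $(1+\epsilon)^N<\gamma$. In particular, for all $0<\epsilon<1/\ell$,
\begin{equation}\label{main2}
\liminf_{r\to0}\frac{\Ha^s_E(A\cap B_E(p,r)\setminus V(p)(r^{1+\epsilon}))}{(2r)^s}\le1-h_\epsilon(p)\le3\ell\epsilon\log\frac1{\Theta(p)}.
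\end{equation}
\end{theorem}

\begin{proof}
We prove a more general claim. Let $\phi$ be a width and $N\ge1$. Suppose that for every $L>1$ and all sufficiently small $r$ there are positive numbers $\rho_0,\dots,\rho_N$ with
\begin{equation}\label{chain}
\rho_0=r^\gamma,\qquad L\rho_{j-1}\le\phi(\rho_j)\quad(j=1,\dots,N),\qquad L\rho_N\le r.
\end{equation}
The claim is that $h(p,\phi)\ge\Theta(p)^{1/N}$ for $\mu$ almost all $p$.

If the claim fails, there are positive rationals $\lambda,d,b'$ with
\begin{equation}\label{contra}
\lambda^N(b')^s<d/\Lambda
\end{equation}
such that $h(\cdot,\phi)<\lambda$, $D>d$ and $b<b'$ on a set of positive $\mu$ measure. Let $0<\eta<1$. By the definition of $h$ and Theorem \ref{dens}(i), this set has a compact subset $G$ of positive measure such that, for some $r_0>0$,
\begin{align}
\mu(S(q,\rho,\phi(\rho)))&\le\lambda\mu(B_E(q,\rho))&&\text{for }q\in G,\ \rho<r_0,\label{bad}\\
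\mu(G\cap E)&\le(1+\eta)\diam_E(E)^s&&\text{if }\diam_EE<r_0.\label{upper}
\end{align}
(For fixed $r_0$, the sets of points where such conditions hold have analytic complements and so are measurable.) Apply the differentiation theorem and Egorov's theorem $N$ times. After decreasing $r_0$ we obtain compact sets $G=G_N\supset\dots\supset G_0$ with $\mu(G_0)>0$ and
\begin{equation}\label{nest}
\mu(B_E(q,\rho))\le(1+\eta)\mu(G_j\cap B_E(q,\rho))\quad\text{for }q\in G_{j-1},\ \rho<r_0.
\end{equation}

We first find a heavy flat piece of $G_0$. We have $\mu(G_0)>d\,\Ha^\beta_H(G_0)$. By the definition of Hausdorff measure, there are therefore compact sets $W\subset G_0$ with $\tau=\diam_HW$ arbitrarily small and $\mu(W)>d\tau^\beta$. Here $\tau>0$, since $\mu$ has no atoms. Put $r=\tau^\ell$. By (C), some compact $U\subset W$ satisfies
\begin{equation}\label{heavy}
\diam_EU\le b'r\quad\text{and}\quad\mu(U)\ge dr^s/\Lambda.
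\end{equation}
By \eqref{flat}, $|\Pi_q(q'-q)|\le Cr^\gamma$ for $q,q'\in U$. The left side is a locally Lipschitz function of $(q,q')$. Hence there is $C_1\ge1$, independent of $U$ and $r$, such that
\begin{equation}\label{thick}
U(t)\subset V(q)(C_1t)\quad\text{whenever }q\in U(t)\text{ and }r^\gamma\le t\le1.
\end{equation}

Now we let this piece grow. Take $K$ from Lemma \ref{vitali} and $L=2K\max\{C_1,1/\eta\}$. Choose $W$ so small that $(b'+2)r<r_0$, that $\phi(\rho)\le\rho$ for $\rho\le r$, and that numbers as in \eqref{chain} exist. With $t_j=2K\rho_j$ we have
\begin{equation}\label{tj}
C_1t_{j-1}\le\phi(\rho_j),\qquad t_{j-1}+K\rho_j\le t_j,\qquad t_N\le\eta r.
\end{equation}
Put $U_j=G_j\cap U(t_j)$. For $1\le j\le N$, let $B_i=B_E(q_i,R_i)$ be the balls which Lemma \ref{vitali} gives for $E=U_{j-1}$ and $\rho=\rho_j$. By \eqref{tj} they lie in $U(t_j)$. By \eqref{thick}, \eqref{tj} and the monotonicity of $\phi$, we have $U_{j-1}\cap B_i\subset S(q_i,R_i,\phi(R_i))$. As the balls are disjoint, \eqref{bad} and \eqref{nest} yield
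$$\mu(U_{j-1})\le(1+\eta)\sum_i\mu(U_{j-1}\cap B_i)\le(1+\eta)\lambda\sum_i\mu(B_i)\le(1+\eta)^2\lambda\,\mu(U_j).$$
We iterate this, using \eqref{heavy} for $U\subset U_0$ and \eqref{upper} for $U_N$:
$$dr^s/\Lambda\le(1+\eta)^{2N}\lambda^N\mu(U_N)\le(1+\eta)^{2N+1}\lambda^N(b'+2\eta)^sr^s.$$
The numbers $\lambda,d,b'$ were fixed before $\eta$. Cancelling $r^s$ and letting $\eta\to0$, we contradict \eqref{contra}. This proves the claim.

If $(1+\epsilon)^N<\gamma$, choose $a>1+\epsilon$ with $a^N<\gamma$. Then $\rho_j=r^{\gamma a^{-j}}$ satisfies \eqref{chain} for $\phi(r)=r^{1+\epsilon}$ and small $r$. Thus \eqref{main1} holds outside a single null set for all rational $\epsilon$. It follows for all $\epsilon$, since $h_\epsilon$ is non-increasing in $\epsilon$.

The first inequality in \eqref{main2} follows from Theorem \ref{dens}(i). For the second, let $N\ge1$ be the largest integer with $(1+\epsilon)^N<\gamma$. Then $2N\ge N+1\ge(\log\gamma)/\epsilon\ge(\log2)/(\ell\epsilon)$. Hence $1-\Theta^{1/N}\le N^{-1}\log(1/\Theta)\le3\ell\epsilon\log(1/\Theta)$.
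\end{proof}

We denote by $\phi^k$ the $k$-th iterate of $\phi$.

\begin{theorem}\label{width}
For a width $\phi$ the following are equivalent.
\begin{itemize}
\item[(i)] For every $k\ge1$ we have $\phi^k(r)\ge r^\gamma$ for all sufficiently small $r$.
\item[(ii)] For every Borel set $A$ with $\Ha^\beta_H(A)<\infty$, we have $h(p,\phi)=1$ for $\Ha^s_E$ almost all $p\in A$.
\item[(iii)] For every set $A$ with $\Ha^\beta_H(A)<\infty$ and for $\Ha^s_E$ almost all $p\in A$,
$$\liminf_{r\to0}\frac{\Ha^s_E(A\cap B_E(p,r)\setminus V(p)(\phi(r)))}{r^s}=0.$$
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i) and fix $N$ and $L$. Put $\rho_j=\phi^{2(N-j)+1}(r)$ for $1\le j\le N$. Since $\phi(\rho)\le\rho/L$ for small $\rho$, we have for small $r$ that $L\rho_N\le r$, that $L\rho_{j-1}\le\phi(\rho_j)$ for $j\ge2$, and that $\phi(\rho_1)\ge L\phi^{2N+1}(r)\ge Lr^\gamma$. This is \eqref{chain}. By the claim in the previous proof, $h(p,\phi)\ge\Theta(p)^{1/N}$ almost everywhere for every $N$, which gives (ii).

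Condition (ii) implies (iii) by Theorem \ref{dens}(i), because any $A$ is contained in a Borel set of the same $\Ha^\beta_H$ measure. Finally, Example \ref{exB} below shows that (iii) fails if (i) fails.
\end{proof}

\begin{rem}
Every width of the form $r^{1+o(1)}$ satisfies (i), however slowly the exponent tends to $1$. No width $r^{1+\epsilon}$ does.
\end{rem}

\begin{theorem}\label{lower}
Let $A\subset\G$ be a Borel set with $\Ha^\beta_H(A)<\infty$. For $\Ha^s_E$ almost every $p\in A$ such that
\begin{equation}\label{lowdens}
\liminf_{\tau\to0}\tau^{-\beta}\Ha^\beta_H(A\cap B_H(p,\tau))>0,
\end{equation}
there is $\epsilon>0$ with $h_\epsilon(p)=1$. In particular, \eqref{MV} holds at almost all such points.
\end{theorem}

\begin{proof}
Up to a $\mu$ null set, $A$ is a countable union of compact sets $G$ such that $\inf_GD>0$ and \eqref{upper} holds with $\eta=1$ and some $r_0$. Apply Theorem \ref{dens}(ii) to $A\setminus G$ in the metric $d_H$. It shows that almost every point of $G$ satisfying \eqref{lowdens} belongs, for some integer $k$, to
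$$G'=\{q\in G:\mu(G\cap B_H(q,\tau))\ge\tau^\beta/k\text{ for all }\tau<1/k\}.$$
Fix $p\in G'$. By the differentiation theorem, it suffices to find $\epsilon>0$ and arbitrarily small $\rho$ with $G'\cap B_E(p,\rho)\subset V(p)(\rho^{1+\epsilon})$.

Let $r=\tau^\ell$ be small, and let $q_1,\dots,q_M$ be a maximal subset of $G'\cap B_E(p,r)$ which is $3\tau$-separated for $d_H$. The disjoint balls $B_H(q_i,\tau)=q_i\cdot B_H(0,\tau)$ lie in the Euclidean $Cr$-neighbourhood of $B_H(p,\tau)$. This neighbourhood is covered by $C\tau^{\beta-\ell s}$ sets of Euclidean diameter $Cr$. So \eqref{upper} gives $M\tau^\beta/k\le C\tau^\beta$, that is, $M\le M_0$ for an integer $M_0$ independent of $r$. By maximality and \eqref{flat}, for each $q\in G'\cap B_E(p,r)$ the number $d_E(q,V(p))$ is within $Cr^\gamma$ of one of the numbers $y_i=d_E(q_i,V(p))$.

Define $a$ by $a^{M_0+2}=\gamma$, fix $0<\epsilon<a-1$, and put $\rho_j=r^{a^j}$. For small $r$ the intervals $[\rho_j^{1+\epsilon}/2,2\rho_j]$, $1\le j\le M_0+1$, are disjoint and lie to the right of $Cr^\gamma$. One of them, say the $j$-th, contains no $y_i$. If $q\in G'\cap B_E(p,\rho_j)$, the corresponding $y_i$ is at most $2\rho_j$, and hence less than $\rho_j^{1+\epsilon}/2$. Thus $d_E(q,V(p))\le\rho_j^{1+\epsilon}$, as required.
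\end{proof}

\section{Examples}

Call a compact set $A\subset\G$ \emph{extremal} if $\Ha^s_E(A)$ and $\Ha^\beta_H(A)$ are positive and finite. The following examples exist for all $\G$ and $s$ as in Section 2, and the constants $c,C>0$ in their statements depend only on $s$ and on $\G$ with its metrics. Example \ref{exA} disproves \eqref{MV} and shows that \eqref{main2} has the right order in $\epsilon$. Example \ref{exB} completes the proof of Theorem \ref{width}. Example \ref{exC} shows the sharpness of \eqref{main1}.

\begin{ex}\label{exA}
There is an extremal set $A$ such that for $\Ha^s_E$ almost all $p\in A$ and all $0<\epsilon\le1$,
$$\liminf_{r\to0}\frac{\Ha^s_E(A\cap B_E(p,r)\setminus V(p)(r^{1+\epsilon}))}{r^s}\ge c\epsilon.$$
\end{ex}

\begin{ex}\label{exB}
If a width $\phi$ fails condition (i) of Theorem \ref{width}, there is an extremal set $A$ such that for $\Ha^s_E$ almost all $p\in A$,
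$$\liminf_{r\to0}\frac{\Ha^s_E(A\cap B_E(p,r)\setminus V(p)(\phi(r)))}{r^s}\ge c.$$
\end{ex}

\begin{ex}\label{exC}
Let $N\ge0$ be an integer, let $\epsilon>0$ satisfy $(1+\epsilon)^{N+1}>\gamma$, and let $0<\theta<1$.
\begin{itemize}
\item[(a)] There is an extremal set on which $\Theta\ge c\theta^N$ and $h_\epsilon\le C\theta$ almost everywhere.
\item[(b)] If $\G=\He$, $0<s\le2$ and $0<\eta<1$, there is an extremal set on which $\Theta\ge(1-\eta)\theta^N$ and $h_\epsilon\le\theta$ almost everywhere.
\end{itemize}
\end{ex}

We use one construction for all three. We start from a Moran set of the kind used in \cite{BT}, \cite{BTW} and \cite{RV}, and lift some of its pieces in a direction of $V_{\ell+1}$. In Examples 5 and 6 of \cite{MV} every second piece is lifted. Here we vary both the scales of the lifts and the proportion that is lifted.

Let $0<\delta\le1/2$ and $r_n=\delta^{\ell n}$. For $n\ge1$ and $j\le\ell$, let $\mathcal A_{n,j}\subset V_j$ be finite sets, all contained in one bounded set. Let $P$ be the product of the uniform probability measures on $\Omega=\prod_{n,j}\mathcal A_{n,j}$. We call the coordinates $\omega_{n,j}$ digits. With $\sigma_j=m_j$ for $j<\ell$ and $\sigma_\ell=\sigma$, we require that
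\begin{equation}\label{digits}
\prod_{i\le n}\#\mathcal A_{i,j}\le C\delta^{-jn\sigma_j},\qquad P\Big(\sum_i\delta^{ji}\omega_{i,j}\in B_E(x,r)\Big)\le Cr^{\sigma_j}
\end{equation}
for all $n,j,x,r$.

Except in Example \ref{exC}(b), we make the following choice. Let $\delta=1/2$, $\alpha=\sigma/m_\ell$ and $I=\{n:\lfloor\alpha n\rfloor>\lfloor\alpha(n-1)\rfloor\}$. Let $\mathcal A_{n,j}=\{0,\dots,2^j-1\}^{m_j}$, except that $\mathcal A_{n,\ell}=\{0\}$ for $n\notin I$. The first $n$ digits of layer $j$ take $\approx2^{jn\sigma_j}$ values. They determine a closed dyadic cube of side $2^{-jn}$ containing the sum in \eqref{digits}, and different values give different cubes. So \eqref{digits} holds.

Next we choose disjoint finite intervals of positive integers, called \emph{blocks}. If $n$ is the last element of a block, $\xi_n:\Omega\to[0,1]$ is a function of the digits $\omega_{i,\ell}$ with $i$ in that block; we call these the digits of the block. For all other $n$ we put $\xi_n=0$. The $\xi_n$ are thus independent. Fix a unit vector $Z\in V_{\ell+1}$ and define
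$$g_n=\sum_{j\le\ell}\delta^{jn}\omega_{n,j}+r_n\xi_nZ,\qquad\Phi(\omega)=g_1\cdot g_2\cdot g_3\cdots,\qquad f=\sum_nr_n\xi_n.$$
By \eqref{box},
\begin{equation}\label{gn}
d_H(0,g_n)\le C\delta^{n/\gamma},\qquad\text{and}\qquad d_H(0,g_n)\le C\delta^n\ \text{ if }\xi_n=0.
\end{equation}
Hence the product converges uniformly and $F=\Phi(\Omega)$ is compact. Let $\nu$ be the image of $P$ under $\Phi$. The constants in the next three steps do not depend on the blocks or on the $\xi_n$.

\medskip
\emph{Euclidean size.} A \emph{cell} of level $m$ is a subset $Q$ of $\Omega$ obtained by fixing the digits $\omega_{n,j}$ with $jn\le\ell m$. The functions $\xi_1,\dots,\xi_m$ are constant on it. By \eqref{gn} all partial products and tails stay in a bounded set, on which the group law is Lipschitz. Replacing one factor at a time, we get $|\Phi(\omega)-\Phi(\omega')|\le C\sum_n|g_n(\omega)-g_n(\omega')|$. Together with \eqref{digits} this gives
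\begin{equation}\label{cell}
\diam_E\Phi(Q)\le Cr_m,\qquad P(Q)\ge cr_m^s.
\end{equation}
Let $j\le\ell$. By \eqref{law}, once the digits of the layers below $j$ are given, $\Phi_1,\dots,\Phi_{j-1}$ are determined and $\Phi_j$ is a fixed translate of $\sum_n\delta^{jn}\omega_{n,j}$. Using \eqref{digits} layer by layer we obtain the upper bound in
\begin{equation}\label{reg}
cr^s\le\nu(B_E(p,r))\le Cr^s\qquad(p\in F,\ 0<r<1),
\end{equation}
and the lower bound follows from \eqref{cell}. Consequently $c\nu\le\Ha^s_E|_F\le C\nu$.

If $A\subset F$ is compact, then $\Ha^s_E|_A=\psi\nu$ with $c\le\psi\le C$ on $A$. Almost every $p\in A$ is a Lebesgue point of $\psi$. At such a point, $\Ha^s_E(A\cap E)=\psi(p)\nu(E)+o(r^s)$ uniformly for Borel sets $E\subset B_E(p,r)$. It is therefore enough to prove the asserted bounds on the lower limits and on $h_\epsilon$ for the measure $\nu$.

\medskip
\emph{Detecting the lifts.} Let $p\in F$. If $\omega$ and $\omega'$ lie in one cell of level $m$ and $\Phi(\omega),\Phi(\omega')\in S(p,r,w)$, then
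\begin{equation}\label{slab}
|f(\omega)-f(\omega')|\le C(w+rr_m+r_m^\gamma).
\end{equation}
To prove this, let $\Phi^0$ be the map obtained with all $\xi_n=0$. Put $u=\Phi(\omega)^{-1}\cdot\Phi(\omega')$ and $u^0=\Phi^0(\omega)^{-1}\cdot\Phi^0(\omega')$. By \eqref{law}, $\Phi$ and $\Phi^0$ agree in the first $\ell$ layers and $\Phi_{\ell+1}=\Phi^0_{\ell+1}+fZ$. Hence
$$u_{\ell+1}=u^0_{\ell+1}+(f(\omega')-f(\omega))Z.$$
The first $m$ factors of $\Phi^0(\omega)$ and $\Phi^0(\omega')$ agree, so $d_H(0,u^0)\le C\delta^m$ and $|u^0_{\ell+1}|\le Cr_m^\gamma$. Finally, $|u_{\ell+1}|\le C(w+rr_m)$ by \eqref{geo} and \eqref{cell}.

\medskip
\emph{Homogeneous size.} A \emph{cylinder} of length $v$ is obtained by fixing all digits with $n\le v$. Let $\vartheta,\Gamma>0$. Suppose that for infinitely many $v$ there is an event $\mathcal E_v$, depending on finitely many digits, all with $n>v$, such that
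\begin{equation}\label{event}
P(\mathcal E_v)\ge\vartheta\quad\text{and}\quad\big(\diam_H\Phi(Y\cap\mathcal E_v)\big)^\beta\le\Gamma P(Y)
\end{equation}
for all cylinders $Y$ of length $v$. We claim that $F$ then contains an extremal set $A$ on which
\begin{equation}\label{Dbound}
D\ge\vartheta\,\Ha^s_E(F)/\Gamma.
\end{equation}

Choose such $v_1<v_2<\dots$ so that $\mathcal E_{v_i}$ depends only on digits with $n\le v_{i+1}$. These events are independent, so the set $\Omega_0$ of points lying in infinitely many of them has probability one. Fix $i_0$. Consider the sets $Y\cap\mathcal E_{v_i}$, where $i\ge i_0$ and $Y$ is a cylinder of length $v_i$ disjoint from $\mathcal E_{v_k}$ for all $i_0\le k<i$. They are disjoint, they cover $\Omega_0$, and $P(Y)\le P(Y\cap\mathcal E_{v_i})/\vartheta$. Summing \eqref{event} over them and letting $i_0\to\infty$, we get $\Ha^\beta_H(\Phi(\Omega_0))\le\Gamma/\vartheta$.

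So there is a Borel set $F_0\subset F$ with $\Ha^s_E(F_0)=\Ha^s_E(F)$ and $\Ha^\beta_H(F_0)\le\Gamma/\vartheta$. The mean value of $D$ on $F_0$ is at least the right side of \eqref{Dbound}. Thus \eqref{Dbound} holds on a compact subset $A$ of positive measure, which proves the claim.

Except in Example \ref{exC}(b), we take
$$\mathcal E_v=\{\xi_n=0\text{ for all }v<n\le\gamma v\},$$
for values of $v$ such that no block contains both $v$ and $v+1$. Then $\diam_H\Phi(Y\cap\mathcal E_v)\le C\delta^v$ by \eqref{gn}, and $P(Y)\ge c\delta^{\beta v}$ by \eqref{digits}. Hence, if $P(\mathcal E_v)\ge\vartheta$ for infinitely many such $v$, we obtain an extremal set $A\subset F$ with $\Theta\ge c\vartheta$.

\begin{proof}[Proof for Example \ref{exA}]
Take the blocks $((k-1)^2,k^2]$. The number of values taken by the digits of the $k$-th block grows exponentially in $k$. So we can choose $\xi_{k^2}$ with values in $\{0,1\}$ and $kP(\xi_{k^2}=1)\to1$. Then for every $a>1$,
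\begin{equation}\label{prod}
\prod_{k:\ ((k-1)^2,k^2]\subset(m,am]}P(\xi_{k^2}=0)\longrightarrow a^{-1/2}\quad\text{as }m\to\infty.
\end{equation}
In particular $P(\mathcal E_{k^2})\to\gamma^{-1/2}$, so $F$ contains an extremal set.

Let $p\in F$, $0<\epsilon\le1$ and $a=1+\epsilon/(2\ell)$, so that $a<\min\{1+\epsilon,\gamma\}$. For small $r$, \eqref{cell} gives a cell $Q$ of level $m$ with $r_m\approx r$ and $\Phi(Q)\subset B_E(p,r)$. By \eqref{slab}, the oscillation of $f$ on $Q\cap\Phi^{-1}(S(p,r,r^{1+\epsilon}))$ is less than $r_m^a$ if $r$ is small.

Inside $Q$, freeze all digits except those of the blocks contained in $(m,am]$. Then $f$ is a constant plus the contribution of these blocks, and this contribution is either $0$ or at least $r_m^a$. Hence one of these two events is mapped entirely outside $S(p,r,r^{1+\epsilon})$. By \eqref{prod} their conditional probabilities tend to $a^{-1/2}$ and $1-a^{-1/2}$, so both exceed $c\epsilon$ for small $r$. Integrating over the frozen digits, we get
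$$\nu\big(B_E(p,r)\setminus V(p)(r^{1+\epsilon})\big)\ge c\epsilon P(Q)\ge c'\epsilon r^s.\qedhere$$
\end{proof}

\begin{proof}[Proof for Example \ref{exB}]
There are $k$ and $R_i\to0$ with $\phi^k(R_i)<R_i^\gamma$. We may assume that $\phi(r)<r$ for $r\le R_1$ and that $R_{i+1}<\phi^k(R_i)$. Put
$$X=\Big((0,1)\setminus\bigcup_i(R_i^\gamma,R_i)\Big)\cup\{\phi^j(R_i):i\ge1,\ 0\le j\le k\}.$$
Every interval $[\phi(r),r]$ with $r\le R_1$ meets $X$. Indeed, if $r\notin X$, then $\phi^{j+1}(R_i)<r\le\phi^j(R_i)$ for some $i$ and some $j<k$, and so $\phi(r)\le\phi^{j+1}(R_i)<r$.

Let $K$ be a large constant. The set $I$ has bounded gaps and $\phi(r)/r\to0$. Hence there is $M$ such that, for small $r$, each point of $[\phi(r),r]$ is within a factor $M$ of some $r_n\in[K\phi(r),r/K]$ with $n\in I$. As blocks we take the singletons $\{n\}$, $n\in I$, for which $r_n$ is within a factor $M$ of a point of $X$. For these $n$, let $\xi_n\in\{0,1\}$ be the parity of the first coordinate of $\omega_{n,\ell}$.

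Let $v_i$ be the least $v$ with $r_v\le R_i$. If $v_i<n\le\gamma v_i$, then $cR_i^\gamma\le r_n\le R_i$. If moreover $\{n\}$ is a block, then $r_n$ is within a bounded factor of one of the numbers $R_i^\gamma,R_i,\phi(R_i),\dots,\phi^k(R_i)$. The number of such blocks is bounded independently of $i$. Thus $\inf_iP(\mathcal E_{v_i})>0$, and $F$ contains an extremal set.

Let $p\in F$, let $r$ be small, and take $Q$ and $m$ as in the previous proof. There is a block $\{n\}$ with $K\phi(r)\le r_n\le r/K$, and $n>m$ if $K$ is large. Exchange the values $2j$ and $2j+1$ of the first coordinate of $\omega_{n,\ell}$, for all $j$. This is a measure preserving involution of $Q$. It preserves the cells of level $n-1$ and changes $f$ by exactly $r_n$. If some $\omega$ and its image were both mapped into $S(p,r,\phi(r))$, then \eqref{slab} would give $r_n\le(C/K+o(1))r_n$. This is impossible for $K>2C$ and small $r$. Therefore
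$$\nu\big(B_E(p,r)\setminus V(p)(\phi(r))\big)\ge P(Q)/2\ge cr^s.\qedhere$$
\end{proof}

\begin{proof}[Proof for Example \ref{exC}(a)]
Choose $a$ with $\gamma^{1/(N+1)}<a<1+\epsilon$, and let $n_k=\lfloor a^k\rfloor$. The blocks are the intervals $(n_k-k,n_k]$ for large $k$. The digits of such a block take $M_k$ equally likely values, where $M_k\to\infty$ and $M_k\le C^k$. Let $\xi_{n_k}$ vanish on $\lfloor\theta M_k\rfloor$ of them, and let it take distinct values from $\{1/M_k,2/M_k,\dots,1\}$ on the others. For large $k$, each value of $\xi_{n_k}$ has probability at most $\theta$, and $P(\xi_{n_k}=0)\to\theta$. Since $n_{k+N+1}/n_k\to a^{N+1}>\gamma$, we have $P(\mathcal E_{n_k})\ge\theta^N/2$ for large $k$. This gives an extremal set with $\Theta\ge c\theta^N$.

Fix $a'>1$ with $aa'<1+\epsilon$. For $p\in F$ and small $r$, let $k$ be the least index with $r_{n_k}\le r^{a'}$, and let $m=n_k-k$. Then $r_{n_k}\ge r^{aa'+o(1)}$. Since $k=O(\log\log(1/r))$, both $M_k$ and $r_m/r_{n_k}$ are $r^{-o(1)}$. Hence
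$$r_m=o(r)\quad\text{and}\quad r^{1+\epsilon}+rr_m+r_m^\gamma=o(r_{n_k}/M_k).$$
Freeze all digits except those of the $k$-th block. By \eqref{slab}, at most one value of $\xi_{n_k}$ is then compatible with $\Phi(\omega)\in S(p,r,r^{1+\epsilon})$. So at most the proportion $\theta$ of any cell of level $m$ is mapped into this set. Summing over the cells whose images meet it, we obtain
\begin{equation}\label{theta}
\nu(S(p,r,r^{1+\epsilon}))\le\theta\,\nu(S(p,r+w,w)),\qquad w=r^{1+\epsilon}+Cr_m=o(r).
\end{equation}
By \eqref{reg} this gives $h_\epsilon\le C\theta$.
\end{proof}

\begin{proof}[Proof for Example \ref{exC}(b)]
We change the digits so that discs become nearly optimal covering sets. Let $L$ be a large integer, and let $\eta_L$ denote various quantities which tend to $0$ as $L\to\infty$. Put $\mathcal A'=\{z\in L^{-1}\mathbb Z^2:|z|<1/2\}$. For all $n$ take $\mathcal A_{n,1}=\mathcal A$, where
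$$\mathcal A=\mathcal A'\ \text{ if }s<2,\qquad\mathcal A=L^{-1}\mathbb Z^2\cap[-1/2,1/2)^2\ \text{ if }s=2.$$
Let $\delta=(\#\mathcal A)^{-1/s}$ and $\chi=\#\mathcal A'/\#\mathcal A$. Let $\nu_0$ be the law of $\sum_n\delta^{n-1}\omega_{n,1}$, and let $\mathcal K$ be its support. We claim that for all sets $E$ in the plane,
\begin{equation}\label{iso}
\nu_0(E)\le(1+\eta_L)\chi\diam(E)^s.
\end{equation}

If $s=2$, then $\nu_0$ is Lebesgue measure on a unit square and $\chi\to\pi/4$, so \eqref{iso} follows from the isodiametric inequality. If $s<2$, then $\chi=1$ and $\delta L\to0$, and the pieces $z+\delta\mathcal K$, $z\in\mathcal A$, are disjoint. By self-similarity we may assume that $E\subset\mathcal K$ meets at least two pieces, so that $d=\diam E\ge1/(2L)$. We may also assume that $d\le1$. For each piece met by $E$, take the square of side $1/L$ centred at the corresponding $z$. The union of these squares has diameter at most $d+2/L$. The isodiametric inequality and $\#\mathcal A\sim\pi L^2/4$ give $\nu_0(E)\le(1+\eta_L)(d+2/L)^2$. If $d\ge L^{-1/2}$, then $(d+2/L)^2\le(1+\eta_L)d^s$. If $d<L^{-1/2}$, then $(d+2/L)^2\le25d^2\le d^s$ for large $L$. This proves \eqref{iso}, and with it \eqref{digits}.

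Define the blocks and the $\xi_n$ as in part (a). The projection of $\nu$ to the $z$-plane is $\nu_0$ scaled by $\delta$, so \eqref{iso} implies
$$\Ha^s_E(F)\ge(1-\eta_L)\delta^s/\chi.$$
For $v=n_k$ we now use the event
$$\mathcal E_v=\{\omega_{v+1,1}\in\mathcal A'\ \text{ and }\ \xi_{n_{k+i}}=0\text{ for }1\le i\le N\}.$$
For large $k$ the index $v+1$ lies in no block, so $P(\mathcal E_v)\to\chi\theta^N$. Also $n_{k+N+1}/2-n_k\to\infty$. Hence, for large $k$, we have on $\mathcal E_v$
$$\sum_{n>v}d_H(0,g_n)\le\tfrac12\delta^{v+1}+2\delta^{v+2}+4\delta^{n_{k+N+1}/2}\le(\tfrac12+3\delta)\delta^{v+1}.$$
Cylinders of length $v$ have probability $\delta^{sv}$. So \eqref{event} holds with $\Gamma=(1+6\delta)^s\delta^s$ and $\vartheta=(1-\delta)\chi\theta^N$. By \eqref{Dbound} we get an extremal set with $D\ge(1-\eta_L)\theta^N$. Since $|z|\le2\delta$ on $F$, we can fix $L$ so large that $\Theta\ge(1-\eta)\theta^N$ on this set. From now on constants may depend on $L$.

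The proof of \eqref{theta} is unchanged. To conclude that $h_\epsilon\le\theta$, we must show that the set $R=S(p,r+w,w)\setminus B_E(p,r)$ has $\nu(R)=o(r^s)$. It lies within $2w$ of the circle $V(p)\cap\partial B_E(p,r)$. Its projection to the $z$-plane therefore lies within $2w$ of an ellipse whose axes are comparable to $r$. Let $j$ be a large integer, and suppose that
\begin{equation}\label{range}
w\delta^{-j}\le\delta^m\le r\delta^j.
\end{equation}
In any disc of radius $\delta^m$, the projection of $R$ is within $C(w+\delta^{2m}/r)\le C'\delta^{m+j}$ of a line. On the other hand, the image of a cell of level $m$ projects onto a translate of $\delta^{m+1}\mathcal K$, and $\mathcal K$ is not contained in a line. So we can fix $j$, independently of $r$ and $m$, such that every cell of level $m$ contains a cell of level $m+j$ whose image misses $R$.

Start with the least $m$ satisfying \eqref{range}. By \eqref{cell} and \eqref{reg}, the cells of that level whose images meet $R$ have total probability at most $Cr^s$. Each passage from $m$ to $m+j$ multiplies this total by at most $1-\delta^{sj}$, as long as \eqref{range} holds. The number of available passages tends to infinity, because $r/w\to\infty$. Thus $\nu(R)=o(r^s)$, and the proof is complete.
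\end{proof}

\end{document}
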